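\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newenvironment{claim}[1]{\par\medskip\noindent\emph{Claim#1.} }{\par\smallskip}
\newenvironment{claimproof}{\par\noindent\emph{Proof of claim.} }{\hfill$\vartriangleleft$\par\medskip}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\concat}{{}^\frown}
\newcommand{\Mb}{\mathbb{M}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\indi}{\mathrel{\ooalign{\hidewidth$\vert$\hidewidth\cr\raisebox{-0.9ex}{$\smile$}\cr}}^{\mathrm{i}}}

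\begin{document}

\title{Kim's lemma for pairs of reliable heir-coheirs and the strictness of the weave hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanson showed that, for each fixed $k$, a theory has no $(k,1,1)$-weave if and only if $k$-dividing along one bi-invariant extension of a type implies dividing along all of them. We strengthen this by showing that a weave always yields a counterexample in which both types are at once heir-coheirs and reliable coheirs. It follows that Kim's lemma for pairs of reliably invariant types is by itself equivalent to the absence of weaves.

We then show that $k$ cannot be removed from the theorem: for every $k\geq 2$ there is a theory with a $(k+1,1,1)$-weave and no $(k,1,1)$-weave for any formula. The same construction shows that the characterization does not extend to $2$-strongly bi-invariant types. Finally, we show that the existence of a $(k,m,n)$-weave is independent of $k$ exactly when $n=\omega$.
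\end{abstract}

\maketitle

\section*{Introduction}

This paper takes up the problems left open by Hanson's characterization \cite{Weaves} of Kim's lemma for pairs of bi-invariant types. That result belongs to the search for a common generalization of NTP$_2$ and NSOP$_1$, alongside the antichain tree property of Ahn and Kim \cite{AK}, the comb tree property of Mutchnik \cite{Mutchnik} (see also \cite{NCTP}), and the bizarre tree property of Kruckman and Ramsey \cite{NKL}. It involves the following classes of types from \cite{NCTP,Weaves}. Throughout, $T$ is a complete theory with monster model $\Mb$, and $2\leq k<\omega$.

\begin{defn}
Write $c\indi_A b$ if $\tp(c/Ab)$ has a global $A$-invariant extension. An \emph{invariant sequence over $A$} is a finite sequence $(b_i)$ of tuples of the same type over $A$ with $b_i\indi_A b_{<i}$. Let $p$ be a global $A$-invariant type and $\Rc$ a class of such types.
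\begin{itemize}
\item $p$ is \emph{bi-invariant} if $b\models p\res Ac$ implies $c\indi_A b$. It is \emph{$n$-strongly bi-invariant} if $p^{\otimes n}$ is bi-invariant.
\item When $A$ is a model, $p$ is an \emph{heir-coheir} if it is both an heir and a coheir of $p\res A$. In that case $b\models p\res Ac$ implies that $\tp(c/Ab)$ is finitely satisfiable in $A$, so $p$ is bi-invariant.
\item $\Rc$ is \emph{semi-reliable} if, whenever $q\in\Rc$ and $s(y_0,\dots,y_{n-1})\in S(A)$ is the type of an invariant sequence of realizations of $q\res A$, some member of $\Rc$ extends $s\cup\bigcup_{i<n}q(y_i)$.
\item $\Rc$ is \emph{reliable} if in addition it is closed under restriction to subtuples of variables and, whenever $q(y)\in\Rc$ and $s(y,z)\in S(A)$ extends $q\res A$, some member of $\Rc$ extends $q\cup s$.
\item $p$ is \emph{(semi-)reliably invariant} if it lies in a (semi-)reliable class, and a \emph{reliable coheir} if it lies in a reliable class of coheirs. A \emph{reliable heir-coheir} is a reliable coheir that is also an heir.
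\end{itemize}
\end{defn}

A formula $\varphi(x,b)$ \emph{($k$-)divides along} an $A$-invariant type $p\supseteq\tp(b/A)$ if its instances along a Morley sequence of $p$ over $A$ are ($k$-)inconsistent. For classes $\Xc$ and $\Yc$ of invariant types, \emph{$(k,\Xc,\Yc)$--Kim's lemma} says that if $p\in\Xc$ and $q\in\Yc$, both taken over $A$, extend $\tp(b/A)$ and $\varphi(x,b)$ $k$-divides along $p$, then it divides along $q$. Weaves are recalled in Section~\ref{sec:weaves}.

\begin{fact}[{Hanson \cite[Thm.~2.6, Thm.~3.10]{Weaves}}]\label{fact:main}
If \textup{($k$, $m$-strongly bi-invariant, $n$-strongly bi-invariant)}--Kim's lemma fails, then $T$ has a $(k,m,n)$-weave. Moreover, the following are equivalent.
\begin{enumerate}
\item $(k,\Xc,\Xc)$--Kim's lemma holds for the class $\Xc$ of types that are bi-invariant or semi-reliably invariant.
\item \textup{($k$, bi-invariant, bi-invariant)}--Kim's lemma holds.
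\item \textup{($k$, heir-coheir, heir-coheir)}--Kim's lemma holds over models.
\item $T$ has no $(k,1,1)$-weave.
\end{enumerate}
\end{fact}

The introduction of \cite{Weaves} names three shortcomings of this theorem. It gives no way to make Kim's lemma fail for (semi-)reliably invariant types, although these, unlike bi-invariant types, extend every type over an invariance base \cite[Thm.~2.14]{NCTP}. It does not say whether the conditions for different $k$ are equivalent. And it gives a converse to the first assertion only for $m=n=1$. We address all three.
\begin{itemize}
\item A $(k,1,1)$-weave yields a failure of Kim's lemma for two \emph{reliable} heir-coheirs. So Kim's lemma for reliably invariant types, for semi-reliably invariant types, and for reliable coheirs can each be added to Fact~\ref{fact:main} (Theorem~\ref{thm:reliable}).
\item No two values of $k$ give equivalent conditions. For every $k\geq2$ there is a theory $T_k$ with a $(k+1,1,1)$-weave and no $(k,1,1)$-weave (Theorem~\ref{thm:strict}).
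\item The converse to the first assertion is false for all $k$ and all $(m,n)\neq(1,1)$ with $n$ finite (Corollary~\ref{cor:strong}).
\end{itemize}
We also determine for which $m$ and $n$ the value of $k$ matters for $(k,m,n)$-weaves: it matters exactly when $n$ is finite (Theorem~\ref{thm:dichotomy}). The case $n=\omega$ answers \cite[Quest.~4.11]{Weaves} positively.

The second result contrasts with the tree property, TP$_2$, and the antichain tree property \cite[Lem.~3.20]{AKL}, for each of which $k$-inconsistency can be traded for $2$-inconsistency by changing the formula. J.~Kim \cite{Kim} has recently proved preservation theorems for the class NWP of theories having no $(k,1,1)$-weave for any $k$. Theorem~\ref{thm:strict} shows that no single $k$ defines this class.

\section{Weaves}\label{sec:weaves}

We recall the definitions from \cite[Sec.~1]{Weaves}. Let $1\leq m,n\leq\omega$ and $L\leq\omega$. We regard elements of $(2^2)^L$ as words in the four letters $(i,j)$ with $i,j<2$. All combs in this paper are finite.

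\begin{defn}
Let $X,Y\subseteq(2^2)^L$.
\begin{itemize}
\item $X$ is \emph{narrowly below} $Y$ if, for some $\tau$ and $i$, the words in $X$ begin with $\tau\concat(i,0)$ and those in $Y$ begin with $\tau\concat(i,1)$. It is \emph{narrowly to the left of} $Y$ if the same holds with $\tau\concat(0,j)$ and $\tau\concat(1,j)$ for some $\tau$ and $j$.
\item The \emph{up-$n$-combs} are generated from singletons by forming $X\cup Y$ when $X$ is narrowly below $Y$ and $|X|\leq n$. The \emph{right-$n$-combs} are generated likewise, with $X$ narrowly to the left of $Y$.
\item A \emph{$(k,m,n)$-weave for $\varphi(x,y)$ of depth $L$} is a family $(b_\sigma:\sigma\in(2^2)^L)$ such that $(\varphi(x,b_\sigma):\sigma\in C)$ is $k$-inconsistent when $C$ is an up-$m$-comb and consistent when $C$ is a right-$n$-comb.
\end{itemize}
The depth is $\omega$ unless we say otherwise. A theory \emph{has} a weave if some formula does.
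\end{defn}

Three operations preserve each kind of comb: adding a fixed prefix, prolonging each word of $(2^2)^d$ arbitrarily, and truncating at a level where the words of the comb are already distinct. By the last of these and compactness, a requirement that imposes fixed partial types on all combs of a given kind and size can be met at depth $\omega$ once it can be met at every finite depth (compare \cite[Prop.~1.11]{Weaves}). We use this without further comment.

\section{Reliable heir-coheirs from weaves}\label{sec:reliable}

We first give a criterion for a partial type to extend to a reliable coheir. The proof uses a minimal flow of types, a tool whose use in model theory goes back to Newelski \cite{Newelski}. It plays the part that arguments related to the broom lemma \cite{CK} play in \cite{Mutchnik,NCTP}.

\begin{lem}\label{lem:flow}
Let $N$ be a model, $r(y)\in S(N)$, and $\Sigma(y)$ a set of formulas over $\Mb$. Suppose that for all realizations $b_1,\dots,b_n$ of $r$, the set $\tp(b_1\dots b_n/N)\cup\bigcup_i\Sigma(y_i)$ is finitely satisfiable in $N$. Then $r\cup\Sigma$ extends to a reliable $N$-coheir.
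\end{lem}
\begin{proof}
Fix a small $O\succeq N$ that is $|N|^+$-saturated and strongly $|N|^+$-homogeneous. For a global type $P\supseteq\tp(O/N)$ and a tuple $\beta$ from $O$, let $P_\beta$ be the restriction of $P$ to the variables for $\beta$. Consider the compact space of $N$-coheirs $P\supseteq\tp(O/N)$ such that $P_b\supseteq\Sigma$ for every realization $b$ of $r$ in $O$. It is non-empty by the hypothesis, since any additional variables can be quantified existentially and witnessed in $N$. The group $\Aut(O/N)$ acts on it by permuting variables. Let $Z$ be a minimal non-empty closed invariant subset.

Let $\Rc$ be the class of global types each of whose restrictions to finitely many variables has the form $P_\beta$ with $P\in Z$. These are $N$-coheirs, and one of them extends $r\cup\Sigma$. For finite $\beta$, the members of $\Rc$ extending $\tp(\beta/N)$ form the closed set $\{P_\beta:P\in Z\}$, by homogeneity. So by compactness it suffices to check the reliability of $\Rc$ on finite tuples. The restriction and extension conditions are immediate. The condition on invariant sequences follows by induction on their length from the next claim.

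\begin{claim}{}
If $\beta,\gamma$ are finite tuples from $O$ with $\gamma\indi_N\beta$, and $P,P'\in Z$, then some $Q\in Z$ has $Q_\beta=P_\beta$ and $Q_\gamma=P'_\gamma$.
\end{claim}
\begin{claimproof}
By compactness it suffices to find, for each $\psi\in P_\beta$, some $Q\in Z$ with $\psi\in Q_\beta$ and $Q_\gamma=P'_\gamma$. By minimality, finitely many translates of the non-empty open set $\{Q\in Z:\psi\in Q_\beta\}$ cover $Z$. That is, there are conjugates $\beta_1,\dots,\beta_n$ of $\beta$ over $N$ such that every $Q\in Z$ has $\psi\in Q_{\beta_i}$ for some $i$. Let $\gamma'\in O$ realize over $N\beta_1\dots\beta_n$ an $N$-invariant extension of $\tp(\gamma/N\beta)$, so that $\beta_i\gamma'\equiv_N\beta\gamma$ for all $i$. Some translate $Q'$ of $P'$ has $Q'_{\gamma'}=P'_\gamma$. Choose $i$ with $\psi\in Q'_{\beta_i}$ and translate $\beta_i\gamma'$ to $\beta\gamma$.
\end{claimproof}
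This proves the lemma.
\end{proof}

As in \cite[Prop.~3.9]{Weaves}, the two coheirs below are limits along sets $U_\alpha$ and $R_\alpha$ that branch off the weave. The new point is to make these sets rich enough for Lemma~\ref{lem:flow}. Each finite configuration is either placed inside them or forbidden in the type under construction.

\begin{prop}\label{prop:reliable}
If $T$ has a $(k,1,1)$-weave for $\varphi(x,y)$, then for every $\lambda\geq|T|$ there are a model $N$ of size $\lambda$, a tuple $b$, and reliable $N$-heir-coheirs $p,q\supseteq\tp(b/N)$ such that $\varphi(x,b)$ $k$-divides along $p$ and does not divide along $q$.
\end{prop}
\begin{proof}
Call a sequence of parameters consistent or $k$-inconsistent if the corresponding sequence of instances of $\varphi$ is. We build a continuous elementary chain $(N_\alpha:\alpha\leq\lambda)$ of models of size $\lambda$, a continuous increasing chain of sets $\Pi_\alpha(y)$ of $N_\alpha$-formulas with $\Pi_0=\varnothing$, and finite sets $U_\alpha,R_\alpha$ of tuples from $N_{\alpha+1}$.

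A \emph{$U$-selection below $\alpha$} is a finite, possibly empty, sequence $(u_1,\dots,u_n)$ with $u_i\in U_{\alpha_i}$ for some $\alpha_1<\dots<\alpha_n<\alpha$. Define $R$-selections likewise. A family $(b_\sigma:\sigma\in(2^2)^L)$ of realizations of $\Pi_\alpha$ is \emph{$\alpha$-good} if
\begin{itemize}
\item every $U$-selection below $\alpha$ followed by an up-$1$-comb of the family is $k$-inconsistent, and
\item every $R$-selection below $\alpha$ followed by a right-$1$-comb of the family is consistent.
\end{itemize}
We maintain that an $\alpha$-good family of depth $\omega$ exists. The weave is $0$-good, and compactness handles limit stages. At stage $\alpha$ we fix an $\alpha$-good family $(b_\sigma)$ and perform one of the following tasks, for a formula over $N_\alpha$. Unless the task says otherwise, $U_\alpha=R_\alpha=\varnothing$ and $\Pi_{\alpha+1}=\Pi_\alpha$. The finitely many new parameters are put into $N_{\alpha+1}$.
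\begin{itemize}
\item[$(\mathtt{H}_\psi)$] Given $\psi(y,z)$: if for some $c$ there is an $\alpha$-good family of realizations of $\psi(y,c)$, add one such $\psi(y,c)$ to $\Pi_\alpha$.
\item[$(\mathtt{U}_\chi)$] Given $\chi(y_1,\dots,y_n)$: let $\Gamma(y)$ be the partial type saying that every $U$-selection below $\alpha$, followed by $y$ and then by an up-$1$-comb of $(b_{(1,1)\concat\sigma})_\sigma$, is $k$-inconsistent. Every $b_{(1,0)\concat\sigma}$ realizes $\Gamma$.

If $\{\chi\}\cup\bigcup_i\Gamma(y_i)$ has a realization, let $U_\alpha$ be the set of its $n$ entries. Then $(b_{(1,1)\concat\sigma})_\sigma$ is $(\alpha+1)$-good. Otherwise some finite conjunction $\theta(y)$ from $\Gamma$ satisfies $\bigwedge_i\theta(y_i)\vdash\neg\chi$, and we add $\theta$ to $\Pi_\alpha$. Then $(b_{(1,0)\concat\sigma})_\sigma$ is $(\alpha+1)$-good.
\item[$(\mathtt{R}_\chi)$] The same, with $R$, right-$1$-combs, consistency, and $(0,1)$ in place of $U$, up-$1$-combs, $k$-inconsistency, and $(1,0)$.
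\end{itemize}
By the usual bookkeeping, we arrange that each task for each formula over $N=N_\lambda$ is performed at cofinally many stages. Let $r=\Pi_\lambda$. A $\lambda$-good family is $\alpha$-good for every $\alpha$, so the tasks $(\mathtt{H}_\psi)$ give the following.
\begin{itemize}
\item[$(*)$] If $\psi(y,z)$ is an $N$-formula, $c\in\Mb$, and there are $\lambda$-good families of realizations of $\psi(y,c)$ of every finite depth, then $\psi(y,c')\in r$ for some $c'\in N$.
\end{itemize}

\begin{claim}{ 1}
$r$ is a complete type over $N$.
\end{claim}
\begin{claimproof}
Take a $\lambda$-good family $(b_\sigma)$. Its members realize $r$. Let $\psi(y)$ be an $N$-formula. If every finite word has a prolongation $\sigma$ with $\models\psi(b_\sigma)$, then $(*)$ applies to $\psi$. Otherwise $\neg\psi$ holds on all prolongations of some finite word, and $(*)$ applies to $\neg\psi$.
\end{claimproof}

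Let $\Sigma_U(y)$ be the set of formulas over $\Mb$ that hold throughout $U_\alpha$ for all sufficiently large $\alpha$. If an $N$-formula $\chi$ holds of some realizations of $r$, then the second case of $(\mathtt{U}_\chi)$ never occurred, so cofinally many $U_\alpha$ contain a solution of $\chi$. Lemma~\ref{lem:flow} therefore gives a reliable $N$-coheir $p\supseteq r\cup\Sigma_U$. In the same way we get a reliable $N$-coheir $q\supseteq r\cup\Sigma_R$.

\begin{claim}{ 2}
A $U$-selection followed by a Morley sequence of $p$ over $N$ is $k$-inconsistent. An $R$-selection followed by a Morley sequence of $q$ over $N$ is consistent.
\end{claim}
\begin{claimproof}
Every formula in $p$ has a solution in cofinally many $U_\alpha$, as its negation is not in $\Sigma_U$. Let $e_0,\dots,e_n$ be a Morley sequence of $p$. In any $N$-formula true of $(e_n,\dots,e_0)$ we can thus replace $e_n$, then $e_{n-1}$, and so on, by elements of later and later sets $U_\alpha$, starting as late as we like. Since all $U$-selections are $k$-inconsistent, the first statement follows. The second is proved in the same way.
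\end{claimproof}

In particular, $\varphi$ $k$-divides along $p$ and does not divide along $q$. It remains to show that $p$ and $q$ are heirs. For this we rebuild a weave from them, following the proof of \cite[Thm.~2.6]{Weaves}.

We construct families $B_d$ indexed by $(2^2)^d$, together with reliable coheirs $p_d,q_d\supseteq\tp(B_d/N)$ that restrict on each coordinate to $p$ and $q$ respectively. For $d=0$ take a realization of $r$. Given $B_d$, put it in the quadrant $(1,1)$ and put a realization $B'$ of $p_d\res NB_d$ in the quadrant $(1,0)$. As $(B_d,B')$ is an invariant sequence, there are reliable coheirs $p',q'\supseteq\tp(B_dB'/N)$ restricting on both halves to $p_d$ and $q_d$ respectively. Fill the quadrants $(0,1)$ and $(0,0)$ with a realization of $q'\res NB_dB'$. This is $B_{d+1}$, and one more use of reliability gives $p_{d+1}$ and $q_{d+1}$.

By induction, each up-$1$-comb of $B_d$ is a Morley sequence of $p$ in some order, and each right-$1$-comb is a Morley sequence of $q$. By Claim~2, every realization of $\tp(B_d/N)$ is $\lambda$-good. Now let $\psi(y,c)\in p$, with $\psi$ over $N$. A realization of $p_d\res Nc$ is a $\lambda$-good family of realizations of $\psi(y,c)$, so $(*)$ gives $c'\in N$ with $\psi(y,c')\in r$. Thus $p$ is an heir, and the same argument applies to $q$.
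\end{proof}

\begin{thm}\label{thm:reliable}
Let $\Xc$ and $\Yc$ be classes of invariant types that contain all reliable heir-coheirs over models and whose members are all bi-invariant or semi-reliably invariant. Then $T$ satisfies $(k,\Xc,\Yc)$--Kim's lemma if and only if it has no $(k,1,1)$-weave. In particular, each of the following is equivalent to the conditions of Fact~\ref{fact:main}.
\begin{enumerate}
\item \textup{($k$, semi-reliably invariant, semi-reliably invariant)}--Kim's lemma.
\item \textup{($k$, reliably invariant, reliably invariant)}--Kim's lemma.
\item \textup{($k$, reliable coheir, reliable coheir)}--Kim's lemma over models.
\item \textup{($k$, reliable heir-coheir, reliable heir-coheir)}--Kim's lemma over models.
\end{enumerate}
\end{thm}
\begin{proof}
If there is no weave, apply Fact~\ref{fact:main}. If there is one, apply Proposition~\ref{prop:reliable}.
\end{proof}

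We have not been able to decide whether the classes can be enlarged as far as those of \cite{NKL}.

\begin{quest}
Does Theorem~\ref{thm:reliable} hold for the class of Kim-strictly invariant types over models?
\end{quest}

\section{Flagged trees}\label{sec:flagged}

Fix $k\geq2$ and let $\ell=k-2$. In this section we construct $T_k$ and find weaves in it. The idea is that an element $x$ divides the part of a tree lying off its own branch into cells and chooses one point in each cell. The cells are cut out by $k-1$ successive branchings. These can be positioned so as to separate $k$ points of a comb, but not $k+1$.

A \emph{tree} is a meet-semilattice in which the predecessors of each point form a chain. A \emph{subtree} is a subset closed under $\wedge$. The \emph{cones at $s$} are the classes of the equivalence relation $a\wedge b>s$ on $\{a:a>s\}$, and $s$ is their \emph{base}. Distinct cones with the same base are \emph{siblings}. We identify the cones of a subtree $A$ with those cones of the ambient tree that are based in $A$ and meet $A$.

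We need the standard description of a tree over a subtree $A$. Given $c\notin A$, let $L=\{a\in A:a<c\}$. If $L$ has a maximum, let $K^+$ be the cone at it containing $c$. Otherwise let $K^+=\{d:d>L\}$. The \emph{region} of $c$ over $A$ consists of the points of $K^+$ that are not $\geq$ any point of $K^+\cap A$. The regions are subtrees, they partition the complement of $A$, and they are of three kinds.
\begin{itemize}
\item A \emph{new cone}: $K^+\cap A=\varnothing$ and $L$ has a maximum.
\item An \emph{end}: $K^+\cap A=\varnothing$ and $L$ has no maximum.
\item A \emph{gap}: $K^+\cap A\neq\varnothing$. The points of the gap lying below $K^+\cap A$ form a chain, its \emph{spine}. Any other point $d$ of the gap branches off the spine at $d\wedge a$, where $a\in K^+\cap A$ is arbitrary.
\end{itemize}
New cones and ends are upward closed. An end or gap is determined by the quantifier-free type over $A$ of any of its points. To specify an extension of $A$ is to specify what it adds in each region.

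The \emph{free amalgam} of trees $D_1$ and $D_2$ over a common subtree $A$ is formed as follows. Their new cones are kept distinct. In a gap met by both, the spine of $D_1$ is put below that of $D_2$. In an end met by both, their two parts become sibling cones at one new point. The result has the following property.
\begin{itemize}
\item[$(\dagger)$] $D_1\cap D_2=A$, and a cone based in $A$ that meets both $D_1$ and $D_2$ meets $A$.
\end{itemize}

\begin{defn}
A \emph{flagged tree} consists of a tree, a second sort $X$ with a map $\pi$ from $X$ to the tree, and the following data.
\begin{itemize}
\item A symmetric relation $R$ between sibling cones.
\item A function $g$, defined together with the \emph{flags}. A $0$-flag is an ordered pair $(C';C_0)$ of sibling cones. For $j<\ell$, the function $g$ assigns to each $j$-flag $\Phi=(C';C_0,\dots,C_j)$ a point $g(\Phi)\in C_j$. The $(j+1)$-flags are obtained by appending to such a $\Phi$ any cone at $g(\Phi)$. We call $C'$ the \emph{first} and $C_j$ the \emph{last} cone of $\Phi$.
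\item A function $F$ assigning to each $\ell$-flag $\Phi$, and each $x\in X$ with $\pi(x)$ in its first cone, a point $F(x,\Phi)$ of its last cone.
\end{itemize}
In a \emph{partial} flagged tree, $g$ and $F$ may be partial functions.
\end{defn}

For points $a$ and $b$ there is at most one $j$-flag \emph{from $a$ to $b$}, meaning that $a$ is in its first cone and $b$ in its last. We use the language $\{\wedge,\pi,R,g_0,\dots,g_{\ell-1},f\}$. Here $R(a,b)$ says that $a$ and $b$ lie in $R$-related sibling cones. The point $g_j(a,b)$ is the value of $g$ on the $j$-flag from $a$ to $b$, and $f(x,b)$ is $F(x,\Phi)$ for the $\ell$-flag $\Phi$ from $\pi(x)$ to $b$. If the flag does not exist, the values are $a\wedge b$ and $\pi(x)\wedge b$.

The $j$-flag from $a$ to $b$ exists exactly when $a$ and $b$ are incomparable and $g_i(a,b)<b$ for all $i<j$, so flagged trees form a universal class. If the first and last cones of a flag meet a substructure, then it is a flag of that substructure. We write $\gen{S}$ for the substructure generated by $S$. No function takes values in $X$.

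\begin{lem}\label{lem:glue}
Let $P$ be a tree and $\pi:X\to P$ a map. Let $(D_i)$ be partial flagged trees on substructures of $(P,X,\wedge,\pi)$. If no argument of $R$, $g$, or $F$ receives different values in two of the $D_i$, then some flagged tree on $(P,X,\wedge,\pi)$ extends all of them.
\end{lem}
\begin{proof}
Define $g$ on $j$-flags by induction on $j$. Use the value prescribed by some $D_i$ if there is one, and otherwise any point of the last cone. Inductively, every flag of a $D_i$ is a flag of $P$. Define $F$ in the same way, and extend $R$ arbitrarily.
\end{proof}

By $(\dagger)$, this applies to the free amalgam of two flagged trees over a common substructure, with the second sorts amalgamated disjointly.

\begin{prop}\label{prop:QE}
All existentially closed flagged trees have the same theory $T_k$, and it eliminates quantifiers.
\end{prop}
\begin{proof}
A finite partial flagged tree $Q$ has a quantifier-free diagram $\Delta_Q$, recording equality, $\wedge$, $\pi$, $R$, and the defined values of $g$ and $F$. In flagged trees, any existential formula in $\bar z$ is equivalent to a finite disjunction of formulas $\exists\bar w\,\Delta_Q(\bar z,\bar w)$. Indeed, given a solution, take the values of all subterms and their images under $\pi$, add all $g_j(a,b)$ for $a,b$ among these, and close under $\wedge$. Recording the values of $g$ and $F$ that fall in this set gives a $Q$ of bounded size whose diagram implies the formula.

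Fix $Q$, and let $Q_0$ be the closure of $\bar z$ in $Q$ under $\wedge$, $\pi$, and the defined values of the $g_j$ and $f$. Its elements are given by terms in $\bar z$, so $\exists\bar w_0\,\Delta_{Q_0}(\bar z,\bar w_0)$ is equivalent to a quantifier-free formula. Suppose a flagged tree $A$ realizes $\Delta_{Q_0}$, and form the free amalgam of $A$ and $Q$ over $Q_0$. By $(\dagger)$, an argument belonging to both belongs to $Q_0$, so $A$ and $Q$ do not disagree on it. By Lemma~\ref{lem:glue}, an extension of $A$ realizes $\Delta_Q$.

So $\exists\bar w\,\Delta_Q$ is equivalent to $\exists\bar w_0\,\Delta_{Q_0}$ in every existentially closed flagged tree. If $\bar z$ is empty then so is $Q_0$, which gives completeness.
\end{proof}

Consequently, every small flagged tree extending a substructure $A$ of the monster model of $T_k$ embeds in the monster over $A$.

\begin{prop}\label{prop:has-weave}
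For every finite $n\geq1$, $T_k$ has a $(k+1,1,n)$-weave that is also a $(2^{k-1}+1,\omega,n)$-weave.
\end{prop}
\begin{proof}
Consider the tree $2^{\leq\omega}$. Let two sibling cones be $R$-related when the length of their base is divisible by $k$. Let $g(\Phi)$ be the least point of the last cone of $\Phi$. Let $X$ consist of all pairs $(a,h)$, where $a$ is a point and $h$ chooses a point in the last cone of each $\ell$-flag whose first cone contains $a$. Put $\pi(a,h)=a$ and $F((a,h),\Phi)=h(\Phi)$, and embed this flagged tree in the monster. For distinct $a,b\in2^\omega$, the last cone of the $\ell$-flag from $a$ to $b$ consists of the words sharing the first $|a\wedge b|+k-1$ digits of $b$.

For $\sigma\in(2^2)^\omega$, obtain $b_\sigma\in2^\omega$ by replacing each letter $(i,j)$ by the block $i\,0^{k-2}j$ of length $k$. Distinct members of a right-$\omega$-comb then give $R$-related points, and distinct members of an up-$\omega$-comb do not. Let $\varphi(x_1,\dots,x_n;y)$ be
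\[
\bigwedge_i\pi(x_i)=\pi(x_1)\ \wedge\ R(\pi(x_1),y)\ \wedge\ \bigvee_i f(x_i,y)=y\ \wedge\ \bigwedge_i\bigl(f(x_i,y)=y\vee R(f(x_i,y),y)\bigr).
\]

A right-$n$-comb has the form $Y_1\cup\dots\cup Y_r\cup\{\sigma\}$, where each $Y_t$ has size at most $n$ and is narrowly to the left of the union of the later sets. Let $a\in2^\omega$ split from $b_\sigma$ at a multiple of $k$ beyond all the splittings in the comb. Then $a$ is $R$-related to every point of the comb. The points coding each of $Y_1,\dots,Y_r,\{\sigma\}$ lie in the last cone of a single $\ell$-flag from $a$, and these $r+1$ flags are distinct. Choose $h_1,\dots,h_n$ so that their values on each of these flags enumerate the corresponding points, with repetitions allowed. The elements $x_i=(a,h_i)$ satisfy $\varphi$ along the comb.

For inconsistency, let $y_0,\dots,y_k$ be pairwise incomparable points, no two $R$-related, such that $y_i\wedge y_j=s_i$ for $i<j$, where $s_0<\dots<s_{k-1}$. Any $k+1$ members of an up-$1$-comb give such points. Any $2^{k-1}+1$ members of an up-$\omega$-comb include such points, as one sees by repeatedly splitting at the meet and passing to the larger side.

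Suppose $\bar x$ in the monster satisfies $\varphi(\bar x;y_i)$ for all $i$, and let $a=\pi(x_1)$. For each $i$ the $\ell$-flag from $a$ to $y_i$ exists, because the default value $a\wedge y_i$ is not $y_i$. Let $(C';C_0,\dots,C_\ell)$ be the flag from $a$ to $y_k$, and let $u_j$ be the base of $C_j$. We show that $u_j\leq s_j$ for all $j\leq\ell$.

Since $R(a,y_0)$ and $\neg R(y_k,y_0)$, the points $a$ and $y_k$ are not in the same cone at $s_0$. So $u_0\leq s_0$. If $j<\ell$ and $u_j\leq s_j$, then $y_{j+1}\in C_j$, so the flag from $a$ to $y_{j+1}$ also begins with $(C';C_0,\dots,C_j)$. Hence $u_{j+1}$ lies below $y_{j+1}$ as well as $y_k$, and $u_{j+1}\leq s_{j+1}$.

Thus $u_\ell\leq s_{k-2}$, so $C_\ell$ contains both $y_{k-1}$ and $y_k$. For some $i$ we now have $f(x_i,y_k)=f(x_i,y_{k-1})=y_{k-1}$. The last conjunct of $\varphi(\bar x;y_k)$ gives $R(y_{k-1},y_k)$, a contradiction.
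\end{proof}

\section{\texorpdfstring{Kim's lemma in $T_k$}{Kim's lemma in Tk}}\label{sec:Kim}

We work in the monster model of $T_k$, over a small substructure $M$. All regions are taken over $M$.

\begin{lem}\label{lem:shape}
Let $C,D\supseteq M$ be substructures with $C\indi_M D$ and $D\indi_M C$.
\begin{enumerate}
\item $C\cap D=M$, and no new cone meets both $C$ and $D$.
\item On the spine of a gap, no point of one of them lies between two points of the other.
\item If both meet an end $K$, then $C\cap K$ and $D\cap K$ lie in two sibling cones based in $K$.
\end{enumerate}
\end{lem}
\begin{proof}
Embed in the monster, over $D$, a free amalgam over $M$ of $D$ and a copy $D'$. Since $C\indi_M D$, after moving $C$ over $D$ we may assume that $CD\equiv_M CD'$. In the free amalgam, no element is equal both to some $d\in D\setminus M$ and to its copy $d'$, and no point shares a new cone with both. No point lies both between two points of $D$ on a spine and between their copies. If $d$ is in an end, no point is $\geq$ both $d$ and $d'$. Together with the symmetric argument, this gives (1) and (2). It also shows that the points of $C\cap K$ are incomparable with those of $D\cap K$.

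Fix $c\in C\cap K$ and $d\in D\cap K$. For any $c'\in C\cap K$, the point $c\wedge c'$ is not below $d$, so it is strictly above $c\wedge d$. The same holds with $C$ and $D$ exchanged, which gives (3).
\end{proof}

For the next two lemmas, let $q$ be $M$-bi-invariant and let $(b_i:i<\omega)$ be a Morley sequence of $q$ over $M$ that is indiscernible over $Ma$. Put
\[
B_i=\gen{Mb_i},\qquad B=B_1,\qquad W=\gen{Mab_0}.
\]
Then $WB_1\equiv WB_2$. Call an end \emph{active} if it meets $B$. For an active end $K$, let $u_0$ be the common base of the sibling cones containing $B_0\cap K$ and $B\cap K$. We suppress the dependence on $K$ from this and similar notation.

\begin{lem}\label{lem:position}
Statements \textup{(1)} and \textup{(2)} below hold, and \textup{(3)} holds for every active end $K$.
\begin{enumerate}
\item $W\cap B=M$, and no new cone meets both $W$ and $B$.
\item On the spine of a gap, no point of $W$ lies between two points of $B$.
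\item Every $w\in W$ with $w\geq u_0$ lies in the cone at $u_0$ containing $B_0\cap K$. In particular, $u_0\notin W$.
\end{enumerate}
\end{lem}
\begin{proof}
An element of $W$ violating (1) or (2) for $B_1$ would do so for the corresponding elements of $B_2$, contradicting Lemma~\ref{lem:shape} for $B_1$ and $B_2$. For (3), take corresponding points $c_i\in B_i\cap K$. Lemma~\ref{lem:shape} for $\gen{B_0B_1}$ and $B_2$ gives $c_0\wedge c_2<u_0$. If $w\geq u_0$, then $w\wedge c_0>c_0\wedge c_2$. Since $WB_1\equiv WB_2$, also $w\wedge c_0>c_0\wedge c_1=u_0$.
\end{proof}

The next lemma is the main step. It provides $k-1$ places below each $B\cap K$ at which a copy of $B$ can be made to branch off.

\begin{lem}\label{lem:chain}
Suppose that $M$ is a model and $q$ is an heir-coheir. There are substructures $W\subseteq W_0\subseteq\dots\subseteq W_\ell$ and, in each active end $K$, points $u_0<\dots<u_\ell$ strictly below $B\cap K$, such that for each $j\leq\ell$,
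\begin{enumerate}
\item $W_j\setminus W$ is contained in the union of the active ends, and
\item $u_j\in W_j$, and the cone $E_j$ at $u_j$ containing $B\cap K$ is disjoint from $W_j$.
\end{enumerate}
\end{lem}
\begin{proof}
We proceed by induction on $j$, maintaining two further conditions in each active end.
\begin{enumerate}
\item[(3)] Exactly one flag $\Phi_j$ has last cone $E_j$ and first cone meeting $W_j$. It is an $i$-flag for some $i\leq j$.
\item[(4)] For $c_0\in B_0\cap K$ and $c\in B\cap K$, the first cone of $\Phi_j$ contains a point obtained from $c_0$ by a possibly empty composition of maps $g_i(\,\cdot\,,c)$.
\end{enumerate}

Let $W_0$ be $W$ together with all the points $u_0$. Since $u_0$ lies below a point of $W$, this set is closed under $\wedge$, and every cone meeting it meets $W$. So it is a substructure. Lemma~\ref{lem:position}(3) gives (2), and shows that exactly one $0$-flag is as in (3). Its first cone contains $B_0\cap K$, giving (4). A longer flag as in (3) would exhibit $u_0$ as the value of $g$ on a flag whose first and last cones meet $W$. This is impossible, as $u_0\notin W$.

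Now let $j<\ell$. In each active end, let $v=g(\Phi_j)\in E_j$.

\begin{claim}{ 1}
$v\not\geq c$ for every $c\in B\cap K$.
\end{claim}
\begin{claimproof}
By (4), $v=\tau(c_0,c)$, where $\tau(\,\cdot\,,c)$ is a composition of maps $g_i(\,\cdot\,,c)$. Since $c$ lies in an end, $m\wedge c\in M$ for every point $m\in M$, and every cone based in $M$ that contains $c$ meets $M$. So every flag from $m$ to $c$ is a flag of $M$, and each $g_i(\,\cdot\,,c)$ maps $M$ into $M$. Hence $\tau(m,c)\not\geq c$ for all $m\in M$. As $q$ is an heir, $\tp(c_0/Mc)$ is finitely satisfiable in $M$, so $\tau(c_0,c)\not\geq c$.
\end{claimproof}

It follows that $u_{j+1}=v\wedge c$ does not depend on $c\in B\cap K$ and lies strictly between $u_j$ and $B\cap K$. Let $W_{j+1}$ be generated by $W_j$ and all the points $v$ and $u_{j+1}$. To control it, let $O$ be the union of those cones of the monster at $u_j$ that meet $W_j$, and put
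\[
Z=W_j\cup\bigcup_{K\text{ active}}\bigl(O\cup\{u_{j+1},v\}\bigr).
\]
This set is closed under $\wedge$, and $Z\cap E_j=\{u_{j+1},v\}$.

\begin{claim}{ 2}
If the first and last cones of a flag $\Phi$ meet $Z$, then $\Phi$ is a flag of $W_j$, or its last cone lies in one of the sets $O$, or it is one of the flags $\Phi_j$.
\end{claim}
\begin{claimproof}
We use induction on the length of $\Phi$. Suppose that its last cone $C$ lies in no set $O$. The base $z$ of $C$ is a meet of two points of $Z$ if $\Phi$ is a $0$-flag, and otherwise is the value of $g$ on a shorter flag to which the claim applies. In either case $z\in Z$, and $z$ lies in no set $O$. No point of $Z$ is above $v$, so $z\neq v$. If $u_{j+1}<v$, then only one cone at $u_{j+1}$ meets $Z$, and $u_{j+1}$ is not the value of a flag of any of the three kinds, so $z\neq u_{j+1}$. Therefore $z\in W_j\setminus\bigcup O$. The base of the first cone $C'$ is in $Z$ and is $\leq z$, so it too is in $W_j\setminus\bigcup O$.

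If a cone with such a base contains a point above $u_j$, then its base is $\leq u_j$. So if it meets $Z$, it either meets $W_j$ or is one of the $E_j$. We cannot have $C'=E_j$, since then its sibling in $\Phi$, and hence $C$, would lie in $O$. So $C'$ meets $W_j$. If $C$ also meets $W_j$, then $\Phi$ is a flag of $W_j$. Otherwise $C=E_j$, and $\Phi=\Phi_j$ by (3).
\end{claimproof}

No $\Phi_j$ is an $\ell$-flag, so Claim~2 shows that $Z$ is closed under both $g$ and $F$. Hence $W_{j+1}\subseteq Z$, which gives (1) and (2). Finally, consider the flags with last cone $E_{j+1}$ and first cone meeting $W_{j+1}$. If $u_{j+1}<v$, then by Claim~2 such a flag is a $0$-flag, and its first cone is the one containing $v$. If $u_{j+1}=v$, then no cone at $v$ meets $Z$, so it is not a $0$-flag, and by Claim~2 it is $\Phi_j$ followed by $E_{j+1}$. In both cases (3) and (4) hold.
\end{proof}

\begin{prop}\label{prop:Kim}
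Let $p,q\supseteq\tp(b/M)$ be $M$-bi-invariant, and suppose that $\varphi(x,b)$ does not divide along $q$.
\begin{enumerate}
\item If $M$ is a model and $q$ is an heir-coheir, then $\varphi(x,b)$ does not $k$-divide along $p$.
\item If $\gen{Mb}$ meets no end, then $\varphi(x,b)$ does not divide along $p$.
\end{enumerate}
\end{prop}
\begin{proof}
By Ramsey's theorem and compactness, there are $a$ and an $Ma$-indiscernible Morley sequence $(b_i)$ of $q$ over $M$ with $\models\varphi(a,b_i)$. Define $W$ and $B$ as above. In case (1), let $n=k$ and take $W_j$ and $u_j$ for $j\leq n-2$ from Lemma~\ref{lem:chain}. In case (2), let $n\geq2$ be arbitrary and let every $W_j$ be $W$. In both cases set $W_{n-1}=W_{n-2}$ and $u_{n-1}=u_{n-2}$.

Let $b'_{n-1},\dots,b'_0$ be a Morley sequence of $p$ over $M$, in this order. We must show that $\bigwedge_{i<n}\varphi(x,b'_i)$ is consistent. Put $B'_i=\gen{Mb'_i}$ and $N=\gen{B'_0\dots B'_{n-1}}$. Apply Lemma~\ref{lem:shape} to $B'_i$ and $\gen{B'_{>i}}$. The $B'_i$ are disjoint over $M$ and share no new cone. In each active end $K$ there are points $s_0<\dots<s_{n-2}$ such that $B'_i\cap K$ and $\gen{B'_{>i}}\cap K$ lie in sibling cones at $s_i$. So the subtree $H$ generated by the $B'_i$ consists of their points together with the $s_i$.

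We amalgamate the trees $H$ and $W_{n-2}$ into a tree $P$, region by region.
\begin{itemize}
\item Their new cones are kept distinct.
\item In a gap met by $B$, the spine of $H$ is inserted into the cut of the spine of $W$ occupied by $B$. This is a single cut by Lemma~\ref{lem:position}(2).
\item In an active end $K$, each $s_i$ is identified with $u_i$, and each $B'_i\cap K$ is attached at $u_i$ as a cone of its own.
\item In all other regions $H$ has no points, and $W_{n-2}$ is left as it is.
\end{itemize}
The second sorts of $N$ and $W$ are amalgamated disjointly over $M$. Let $P_i=W_i\cup B'_i$. By Lemmas~\ref{lem:position} and~\ref{lem:chain}, the identity on $W_i$ and the isomorphism $B\to B'_i$ combine to an isomorphism $W_i\cup B\to P_i$ for $\wedge$ and $\pi$.

\begin{claim}{}
The following hold in $P$.
\begin{enumerate}
\item[(a)] For $i<j$ we have $P_i\cap P_j=W_i$, and a cone based in $W_i$ that meets $P_i$ and $P_j$ meets $W_i$.
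\item[(b)] A cone based in $P_i\cap H$ that meets $P_i$ and $H$ meets $B'_i$.
\end{enumerate}
\end{claim}
\begin{claimproof}
Suppose that a cone contains a point $c\in B'_h\setminus M$ and that its base is not in $B'_h\setminus M$. Inspecting the three kinds of region, we see that either the cone meets $M$, or it is contained in $B'_h\setminus M$, or $c$ lies in an active end and the cone contains the point $u_h$ of that end.

In (a), the equality holds by construction. If the cone meets $B'_i\setminus M$, apply the observation with $h=i$. The second alternative is impossible, as the cone meets $P_j$. The other two give a point of $W_i$.

In (b), the cone meets some $B'_j$. We may assume that $j\neq i$ and that the cone misses $M$. As it meets $P_i$, the observation shows that it contains the point $u_j$ of an active end $K$. If it contains $u_i$, then it contains $B'_i\cap K$. Otherwise its base $z\in P_i$ satisfies $u_i\leq z<u_j$. By Lemma~\ref{lem:chain}(2), $z=u_i$ and the cone misses $P_i$, a contradiction.
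\end{claimproof}

Let $D_i$ be a copy of the flagged tree $\gen{W_iB}$ in which $W_i\cup B$ is identified with $P_i$. By successive free amalgamations of trees, attach $N$ to $P$ over $H$, and then each $D_i$ over $P_i$. By $(\dagger)$, two of these pieces intersect only where their attaching sets do. Moreover, a cone based in this intersection that meets both pieces meets both attaching sets: apply $(\dagger)$ to the later amalgamation and then to the earlier one.

By the claim, an argument of $R$, $g$, or $F$ common to $D_i$ and $D_j$, where $i<j$, has all its cones meeting $W_i$. One common to $D_i$ and $N$ has all its cones meeting $B'_i$. In the case of $F$, the element of the second sort also lies in $W_i$ or $B'_i$, respectively. So the argument belongs to a common substructure of the two pieces, and they agree on it.

Lemma~\ref{lem:glue} now gives a flagged tree containing $N$ and all the $D_i$. Embed it in the monster over $N$, and let $a'$ be the image of $a\in W$. By quantifier elimination, $a'b'_i\equiv_M ab_1$ for every $i<n$. Hence $a'$ satisfies $\bigwedge_{i<n}\varphi(x,b'_i)$.
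\end{proof}

\begin{thm}\label{thm:strict}
For every $k\geq2$, the theory $T_k$ has a $(k+1,1,n)$-weave for every finite $n$, and it has no $(k,1,1)$-weave. Thus the conditions in Fact~\ref{fact:main} and Theorem~\ref{thm:reliable} hold in $T_k$ for $k$ and fail for $k+1$.
\end{thm}
\begin{proof}
The weaves come from Proposition~\ref{prop:has-weave}. By Proposition~\ref{prop:Kim}(1), $T_k$ satisfies ($k$, heir-coheir, heir-coheir)--Kim's lemma over models. So by Proposition~\ref{prop:reliable} it has no $(k,1,1)$-weave.
\end{proof}

Part (2) of Proposition~\ref{prop:Kim} shows that the restriction to $m=n=1$ in Fact~\ref{fact:main} is not a defect of its proof.

\begin{cor}\label{cor:strong}
There is a theory that has a $(2,\omega,n)$-weave for every finite $n$, but satisfies \textup{($k$, $m$-strongly bi-invariant, $n$-strongly bi-invariant)}--Kim's lemma for all $k$ and all $(m,n)\neq(1,1)$.
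\end{cor}
\begin{proof}
Take $\ell=0$, and add to flagged trees an arbitrary unary predicate $U$ on points. Lemma~\ref{lem:glue}, Proposition~\ref{prop:QE}, Lemmas~\ref{lem:shape} and~\ref{lem:position}, and Proposition~\ref{prop:Kim}(2) hold with the same proofs, because in the amalgams used there every point shared by two pieces lies in a common substructure.

In Proposition~\ref{prop:has-weave}, let $U$ hold at the words of even finite length, and replace $R(a,b)$ in $\varphi$ by ``$a$ and $b$ are incomparable and $U(a\wedge b)$''. Right-$n$-combs remain consistent. Suppose $\bar x$ satisfies $\varphi$ at two points $y_0,y_1$ of an up-$\omega$-comb, and let $s=y_0\wedge y_1$, so that $\neg U(s)$. If $\pi(x_1)\geq s$, then $\pi(x_1)\wedge y_i=s$ for some $i$, which is impossible. So the $0$-flags from $\pi(x_1)$ to $y_0$ and to $y_1$ coincide, and the last conjunct of $\varphi$ gives $U(s)$ after all. Thus we have a $(2,\omega,n)$-weave.

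Now let $p,q\supseteq\tp(b/M)$ be bi-invariant, one of them $2$-strongly so. We may assume that $M$ is a substructure. Let $b_0,b_1,b_2$ be a Morley sequence of the $2$-strongly bi-invariant type. Suppose $\gen{Mb}$ meets an end, and take corresponding points $c_i\in\gen{Mb_i}$ in it. Lemma~\ref{lem:shape}(3) for $\gen{Mb_0b_1}$ and $\gen{Mb_2}$ gives $c_1\wedge c_2<c_0\wedge c_1$. By $2$-strong bi-invariance the lemma also applies to $\gen{Mb_0}$ and $\gen{Mb_1b_2}$, and gives the opposite inequality. So $\gen{Mb}$ meets no end, and Proposition~\ref{prop:Kim}(2) applies.
\end{proof}

This example does not address the converse for $n=\omega$.

\section{\texorpdfstring{$(k,1,\omega)$}{(k,1,omega)}-weaves and cographs}\label{sec:cographs}

Substituting right-$\omega$-combs for the points of a right-$\omega$-comb gives a right-$\omega$-comb. This allows a reduction of $k$ in the spirit of the one for the antichain tree property in \cite[Lem.~3.20]{AKL}. We use the following case of Milliken's theorem. Call $(\eta,\eta')$ a \emph{vertical pair} if $\eta$ and $\eta'$ are finite words of equal length that begin with $\tau\concat(1,0)$ and $\tau\concat(1,1)$, respectively, for some $\tau$.

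\begin{fact}[Milliken \cite{Milliken}]\label{fact:Milliken}
For every finite coloring of the vertical pairs there is a map $e:(2^2)^{<\omega}\to(2^2)^{<\omega}$ such that the length of $e(\tau)$ depends only on that of $\tau$, the word $e(\tau\concat t)$ begins with $e(\tau)\concat t$ for every letter $t$, and the images of all vertical pairs have the same color.
\end{fact}

This follows from the usual statement by coloring each strong subtree of height $2$ according to its two leaves in the directions $(1,0)$ and $(1,1)$.

\begin{prop}\label{prop:collapse}
If $\varphi(x,y)$ has a $(k,1,\omega)$-weave, then some conjunction $\bigwedge_{i<r}\varphi(x,y_i)$ has a $(2,1,\omega)$-weave.
\end{prop}
\begin{proof}
We use induction on $k$. Let $k\geq3$ and let $(b_\sigma)$ be the given weave. If $\varphi(x,y)\wedge\varphi(x,y')$ has a $(k-1,1,\omega)$-weave, we are done by induction. So assume that it has none of depth $d$, for some finite $d$. For a finite word $\eta$, write $b_\eta$ for the parameter indexed by $\eta\concat(0,0)\concat(0,0)\cdots$.

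For a vertical pair $(\eta,\eta')$, the family
\[
\bigl(\varphi(x,b_\eta)\wedge\varphi(x,b_{\eta'\concat(1,0)\concat\nu}):\nu\in(2^2)^d\bigr)
\]
is $(k-1)$-inconsistent on up-$1$-combs. It is not a weave, so it is inconsistent on some right-$\omega$-comb in $(2^2)^d$. Color the pair by such a comb. Let $e$ be given by Fact~\ref{fact:Milliken}, and let $C$ be the constant color.

Let $\eta^*$ be the result of replacing each letter $(i,j)$ of $\eta$ by $(i,0)\concat(1,j)$ and then applying $e$. This map preserves the relation of being narrowly to the left. If $\eta$ and $\eta'$ have equal length and $\{\eta\}$ is narrowly below $\{\eta'\}$, then $(\eta^*,\eta'^*)$ is a vertical pair of color $C$. Define
\[
\psi(x,c_\eta)=\varphi(x,b_{\eta^*})\wedge\bigwedge_{\nu\in C}\varphi(x,b_{\eta^*\concat(1,0)\concat\nu}).
\]
For $\eta$ and $\eta'$ as above, $\psi(x,c_\eta)\wedge\psi(x,c_{\eta'})$ is inconsistent by the choice of $C$. The indices occurring in $c_\eta$ form a right-$\omega$-comb of prolongations of $\eta^*$. So as $\eta$ ranges over a right-$\omega$-comb, all these indices together form a right-$\omega$-comb, and the formulas $\psi(x,c_\eta)$ are jointly consistent. Hence $\psi$ has $(2,1,\omega)$-weaves of every finite depth.
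\end{proof}

Recall that a \emph{cograph} is a finite graph with no induced path on four vertices. A formula \emph{admits all cograph patterns} if, for every cograph, it has instances indexed by the vertices whose consistent subfamilies are exactly the anticliques. By \cite[Prop.~4.8]{Weaves}, this is equivalent to having a $(2,1,\omega)$-weave and to having a $(2,\omega,\omega)$-weave.

\begin{thm}\label{thm:dichotomy}
Let $1\leq m,n\leq\omega$.
\begin{enumerate}
\item If $n=\omega$, then for every $k\geq2$, a theory has a $(k,m,n)$-weave if and only if some formula admits all cograph patterns.
\item If $n<\omega$, then for every $k\geq2$ there is a theory that has a $(k',m,n)$-weave for some $k'$ but has no $(k,m,n)$-weave.
\end{enumerate}
\end{thm}
\begin{proof}
A $(2,\omega,\omega)$-weave is a $(k,m,\omega)$-weave, which in turn is a $(k,1,\omega)$-weave. So (1) follows from Proposition~\ref{prop:collapse}. For (2), take $T_k$ and $k'=2^{k-1}+1$, and apply Proposition~\ref{prop:has-weave} and Theorem~\ref{thm:strict}.
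\end{proof}

In particular, $T_2$ has $(3,\omega,n)$-weaves for every finite $n$, yet no formula of $T_2$ admits all cograph patterns. Our examples do not distinguish the finite values of $n$ from one another.

\begin{quest}
If $T$ has a $(k,1,1)$-weave, must it have a $(k,1,2)$-weave for the same $k$?
\end{quest}

\end{document}
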